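\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Ree}{\operatorname{Re}}

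\title{On spectral constants for commuting pairs:\\
a counterexample to the complete Crouzeix inequality\\ in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The numerical range of a matrix is a complete \(2\)-spectral set, and by
And\^o's theorem the closed bidisc is a complete spectral set for two
commuting contractions. We show that the natural common extension of
these results is false: for every \(K\) there are commuting matrices
\(A\) and \(B\) for which \(W(A)\times W(B)\) is not a complete
\(K\)-spectral set. In fact, for every \(\rho>1\) there are a
\(\rho\)-contraction and a contraction which commute but are not jointly
similar to contractions. The proof uses positivity of real parts for a
perturbed functional calculus, an iterated construction on trees, and
Hilbert's inequality.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.}
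Primary 47A25; Secondary 47A12, 47A13, 47A20.

\noindent\textit{Keywords.}
Crouzeix's inequality, And\^o's theorem, joint similarity,
\(\rho\)-contraction, Herglotz representation.

\section{Introduction}

Let \(A\) and \(B\) be commuting bounded operators on a complex Hilbert
space \(\HH\), with numerical ranges \(W(A)\) and \(W(B)\). The complete
two-variable Crouzeix problem asks whether there is a universal constant
\(K\) such that
\begin{equation}
 \norm{F(A,B)}\leq K\sup_{W(A)\times W(B)}\norm{F}
 \label{eq:problem}
\end{equation}
for all polynomials \(F(z_1,z_2)=\sum F_{ab}z_1^az_2^b\) with matrix
coefficients of any size. Here \(F(A,B)=\sum F_{ab}\otimes A^aB^b\).

In one variable the corresponding problem is now solved. Crouzeix
conjectured the constant \(2\) in \cite{Crouzeix04} and proved the
inequality with \(11.08\) in \cite{Crouzeix07}; the value \(1+\sqrt2\)
is due to Crouzeix and Palencia \cite{CP}. The constant \(2\) was reached
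in 2026, first for scalar polynomials (see \cite{Jin,LS}), then for
matrix polynomials in dimension three \cite{ACV}, and finally in general
\cite{OAI1,OAI2}. Putinar and Tsikalas \cite{PT} have extended the method
of \cite{OAI2} to other planar domains.

Two results speak in favour of \eqref{eq:problem}. Crouzeix and Kressner
\cite{CK} proved it for pairs of the form \(A\otimes I\), \(I\otimes B\),
with \(K=(1+\sqrt2)^2\), and their argument now gives the sharp value
\(4\). For pairs that merely commute, And\^o's theorem \cite{Ando} gives
the inequality on the bidisc, with constant \(1\), if both operators are
contractions.

On the bidisc the problem is one of joint similarity. An operator with
numerical range in \(\overline\DD\), and more generally a
\(\rho\)-contraction, is similar to a contraction by a theorem of
Sz.-Nagy and Foia\c s; see \cite{SNF}, and \cite{OA} for the optimal
condition number. Can one similarity serve for two commuting
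\(\rho\)-contractions? Improving an example of Petrovi\'c
\cite{Petrovic}, Pisier \cite{Pisier} found commuting operators which are
similar to contractions separately but not jointly. This is the closest
earlier result, but it imposes no restriction on the numerical ranges.
M\"uller \cite{Muller} showed that multiplication by a commuting
contraction can increase the numerical radius, which does not exclude an
estimate with a constant. The negative result of \cite{KV} concerns
different classes of tuples, defined by linear pencils. On the positive
side, commuting power bounded matrices are always jointly similar to
contractions \cite{CM}. To our knowledge, both \eqref{eq:problem} and the
question on \(\rho\)-contractions have remained open.

We answer both in the negative. One of the two operators can be a
contraction, and the other a \(\rho\)-contraction with \(\rho\) as close
to \(1\) as we please. Our argument needs matrix coefficients, and it
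does not decide \eqref{eq:problem} for scalar polynomials.

Two steps below resemble the proof by Badea, O'Loughlin, and Virtanen
\cite{BOV} of the Clou\^atre--Ostermann--Ransford conjecture \cite{COR}.
They take a functional calculus which preserves positive real parts once
an error term is added, test it on Cayley functions, and apply the
Herglotz--Naimark theorem. We use their test to pass from the disc
to other convex sets. In Lemma~\ref{lem:quadratic}, a scalar error term absorbs a
small change of inner product at a cost which is only \emph{quadratic}
in the size of the change. A construction on trees converts this saving
into a failure of joint similarity. The final obstruction is the
unboundedness of triangular truncation, which we detect with the Hilbert
matrix as in \cite{KP}.

\section{The two-variable counterexample}

Let \(X,Y\subset\CC\) be compact and convex. We call \(X\times Y\) a
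\emph{complete \(K\)-spectral set} for a commuting pair \((A,B)\) if
\(\norm{F(A,B)}\leq K\sup_{X\times Y}\norm F\) for every matrix
polynomial \(F\). An operator \(A\in B(\HH)\) is a
\emph{\(\rho\)-contraction} if there are an isometry \(V:\HH\to\KK\) and
a unitary \(U\in B(\KK)\) with
\[
 A^n=\rho V^*U^nV,\qquad n\geq1.
\]
The \(1\)-contractions are the contractions, and the \(2\)-contractions
are the operators with \(W(A)\subset\overline\DD\); see
\cite[Chapter~I]{SNF}.

\begin{theorem}[Failure of joint similarity]
\label{thm:similarity}
Let \(\rho>1\). For every \(K\geq1\) there are commuting nilpotent
matrices \(A\) and \(B\) such that \(A\) is a \(\rho\)-contraction,
\(B\) is a contraction, and \(\overline\DD\times\overline\DD\) is not a
complete \(K\)-spectral set for \((A,B)\).

Consequently, on a separable Hilbert space there are a
\(\rho\)-contraction \(A\) and a contraction \(B\), with \(AB=BA\), such
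that no invertible \(S\) makes both \(SAS^{-1}\) and \(SBS^{-1}\)
contractions.
\end{theorem}

The case \(\rho=2\) already disproves \eqref{eq:problem}. Taking \(\rho\)
close to \(1\) lets us replace the disc by other sets, such as ellipses
and convex lenses.

\begin{theorem}[Failure of the two-variable inequality]
\label{thm:convex}
Let \(X,Y\subset\CC\) be compact convex sets with nonempty interior, and
suppose that \(X\) is an intersection of closed discs whose radii are
bounded. For every \(K\geq1\) there are commuting matrices \(A\) and
\(B\), with \(W(A)\subset X\) and \(W(B)\subset Y\), and a matrix
polynomial \(F\) such that
\[
 \norm{F(A,B)}>K\sup_{X\times Y}\norm F
 \geq K\sup_{W(A)\times W(B)}\norm F.
\]
\end{theorem}

The polynomials that detect the failure must have very large degree, as
the next estimate shows. It is also the best bound we can prove for
scalar polynomials.

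\begin{proposition}[Dependence on the degree]
\label{prop:degree}
There is an absolute constant \(C\) with the following property. If
\(AB=BA\), \(W(A)\subset\overline\DD\), and \(\norm B\leq1\), then
\[
 \norm{F(A,B)}\leq C\log\log N\,\sup_{\DD\times\DD}\norm F
\]
for every \(N\geq16\) and every matrix polynomial \(F\) of degree at most
\(N\) in the first variable.
\end{proposition}

\section{Proof of the main results}

Two known dilation results will be needed. A proof of the first can be
found in \cite[Theorem~3.2]{BOV}.

\begin{theorem}[Herglotz--Naimark]
\label{thm:herglotz}
An analytic function \(G:\DD\to B(\HH)\) with \(G(0)=I\) and
\(\Ree G\geq0\) has the form \(G(w)=I+2\sum_{n\geq1}w^nV^*U^nV\), where
\(V\) is an isometry and \(U\) is unitary.
\end{theorem}

The second combines And\^o's dilation \cite{Ando} with Paulsen's
similarity theorem \cite[Theorem~9.1]{Paulsen}.

\begin{theorem}[And\^o--Paulsen]
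\label{thm:ando}
The closed bidisc is a complete \(K\)-spectral set for a commuting pair
\((A,B)\) if and only if \(SAS^{-1}\) and \(SBS^{-1}\) are contractions
for some \(S\) with \(\norm S\norm{S^{-1}}\leq K\). In that case there
are commuting unitaries \(U_1,U_2\in B(\KK)\) and operators
\(L,M:\HH\to\KK\) such that
\begin{equation}
 A^aB^b=M^*U_1^aU_2^bL\quad(a,b\geq0),
 \qquad \norm L\leq1,\quad\norm M\leq K.
 \label{eq:factorisation}
\end{equation}
\end{theorem}

The next lemma is our source of \(\rho\)-contractions.

\begin{lemma}[Quadratic perturbation]
\label{lem:quadratic}
Let \(A\) be a nilpotent matrix, let \(Z\geq0\), and let \(\eps>0\). If
\begin{equation}
 A^*(I+Z)A+\eps^{-1}Z^2\leq I+Z,
 \label{eq:quadratic}
\end{equation}
then \(A\) is a \((1+\eps)\)-contraction.
\end{lemma}

\begin{proof}
For \(w\in\DD\) let \(C_w=(I+wA)(I-wA)^{-1}\). Given a vector \(x\), put
\(v=(I-wA)^{-1}x\) and \(u=wAv=v-x\). By \eqref{eq:quadratic},
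\begin{align*}
 \Ree\ip{C_wx}{x}=\norm v^2-\norm u^2
 &\geq\eps^{-1}\norm{Zv}^2+\ip{Zu}{u}-\ip{Zv}{v}\\
 &=\eps^{-1}\norm{Zv}^2-2\Ree\ip{Zv}{x}+\ip{Zx}{x}
 \geq-\eps\norm x^2.
\end{align*}
Hence Theorem~\ref{thm:herglotz} applies to
\[
 G(w)=\frac{C_w+\eps I}{1+\eps}
 =I+\frac2{1+\eps}\sum_{n\geq1}w^nA^n,
\]
and gives \(A^n=(1+\eps)V^*U^nV\) for \(n\geq1\).
\end{proof}

Our matrices will be weighted shifts in two directions. Fix \(\eps>0\)
and an integer \(J\geq2\). A \emph{weighted space} is a
finite-dimensional Hilbert space together with an operator \(Z\geq0\) on
it. It carries the three quadratic forms
\[
 \beta(v)=\norm v^2,\qquad
 \eta(v)=\ip{(I+Z)v}{v},\qquad
 \delta(v)=\eps^{-1}\norm{Zv}^2.
\]
These forms are additive under orthogonal sums. Multiplying the inner
product by a constant multiplies all three by that constant. On a line
\(\CC v\) we may prescribe any values \(0<\beta(v)\leq\eta(v)\), and then
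\(\delta(v)=(\eta(v)-\beta(v))^2/(\eps\beta(v))\).

An \emph{array} is a family of weighted spaces \(H_{n,m}\), indexed by a
finite rectangular grid, together with linear maps
\[
 A:H_{n,m}\to H_{n+1,m},\qquad B:H_{n,m}\to H_{n,m+1},\qquad AB=BA.
\]
We call \(n\) the column and \(m\) the row. Spaces outside the grid are
zero. The array is \emph{admissible} if, for every \(v\) in every
\(H_{n,m}\),
\begin{equation}
 \eta(Av)\leq\eta(v)-\delta(v),\qquad \beta(Bv)\leq\beta(v).
 \label{eq:admissible}
\end{equation}
In that case \(A\) and \(B\) are commuting nilpotent operators on
\(\bigoplus H_{n,m}\), the operator \(B\) is a contraction, and \(A\) is
a \((1+\eps)\)-contraction by Lemma~\ref{lem:quadratic}.

We say that an array has the finite set of \emph{wires} \(\cE\) if its
first column has the following form. Each \(\alpha\in\cE\) has a starting
row \(\mu(\alpha)\). The space in row \(m\) has \(Z=0\) and an orthogonal
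basis \(\{e_\alpha:\mu(\alpha)\leq m\}\) with \(\beta(e_\alpha)\leq1\).
Below the top row, \(Be_\alpha=e_\alpha\). The \emph{wire weight} of the
array is the least value of \(\beta(e_\alpha)\) over all wires and rows.

An \emph{input} is a vector \(x\in H_p\), and an \emph{output} is a
linear functional \(\varphi\) on some \(H_q\). If \(q-p=(a,b)\) with
\(a,b\geq0\), we put
\[
 [x,\varphi]=\varphi(A^aB^bx).
\]
Otherwise the bracket is undefined. Whenever we assert that a bracket has
a certain value, the assertion includes that it is defined. The
\emph{source} \(x_\alpha\) of a wire is the input \(e_\alpha\) in the
first column and in row \(\mu(\alpha)\). An input \emph{lies under}
\(\alpha\) if its row is at most \(\mu(\alpha)\).

Finally, let \(\cT_D\) be the set of nonempty words of length at most
\(D\) in the letters \(1,\dots,3J\). It is ordered lexicographically,
with each word preceding its extensions. Words of length \(D\) are called
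\emph{leaves} and are denoted by \(\ell\). Write \(\nu^*\) for the
largest leaf with prefix \(\nu\). Thus \(\nu\) is a prefix of \(\ell\)
exactly when \(\nu\leq\ell\leq\nu^*\).

The heart of the proof is the following construction. It adds outputs
which detect the sources of the new wires and ignore the earlier inputs.

\begin{theorem}[Extension along a tree]
\label{thm:extension}
Let \(0<\gamma<1\), and let \(H\) be an admissible array with a nonempty
set of wires \(\cE\) and wire weight \(\kappa\), where
\(\gamma\kappa\geq1/2\). Let \(D\) be sufficiently large and put
\(s=(6D)^{-1/2}\). Then there is an admissible array \(H'\), with wires
\(\cE\times\cT_D\) and wire weight at least \(\gamma\kappa\), which has
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each \(\nu\in\cT_D\), every input \(x\) and every output
\(\varphi\) of \(H\) have copies \(x^\nu\) and \(\varphi^\nu\) in \(H'\),
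with \(\norm{x^\nu}\leq\norm x\) and
\(\norm{\varphi^\nu}\leq\gamma^{-1/2}\norm\varphi\). They satisfy
\begin{equation}
 [x^\nu,\varphi^\nu]=[x,\varphi],\qquad
 [x_{(\alpha,\nu)},\varphi^\nu]=[x_\alpha,\varphi],
 \label{eq:copies}
\end{equation}
in each case provided that the right-hand side is defined. If \(x\) lies
under \(\alpha\), then \(x^\nu\) lies under \((\alpha,\nu)\).
\item For each \(\alpha\in\cE\) and each leaf \(\ell\) there is an output
\(\varphi_{\alpha,\ell}\) of \(H'\), of norm at most \(2\), such that
\begin{equation}
 [x_{(\alpha,\nu)},\varphi_{\alpha,\ell}]=
 \begin{cases}
 0,&\ell<\nu,\\
 s,&\nu\leq\ell\leq\nu^*,
 \end{cases}
 \label{eq:detect}
\end{equation}
and, for every input \(x\) of \(H\) lying under \(\alpha\),
\begin{equation}
 [x^\nu,\varphi_{\alpha,\ell}]=0,\qquad \ell\geq\nu.
 \label{eq:ignore}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Number the columns of \(H\) from \(1\) to \(N\). Define \(\tau\in(0,1)\)
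by \(\tau^{2|\cE|}=\gamma\), and put
\[
 t=s^2=\frac1{6D},\qquad \sigma=\frac{4t}{1-\tau}.
\]
Since \(\tau\) and \(N\) do not depend on \(D\), for large \(D\) we have
\begin{equation}
 \sigma\leq\frac14,\qquad \frac{4\sigma^2}{\eps}\leq\frac tN.
 \label{eq:small}
\end{equation}

\smallskip\noindent\emph{Step 1: the grid.}
The columns of \(H'\) are an initial column, followed by the pairs
\((\nu,n)\) with \(\nu\in\cT_D\) and \(1\leq n\leq N\), in lexicographic
order. The columns with a given \(\nu\) form \emph{block} \(\nu\).

Each row \(m\) of \(H\) is replaced by a group of consecutive rows. The
group begins with one \emph{plain} row. Then, for each wire \(\alpha\)
with \(\mu(\alpha)=m\) in turn, come rows \((\alpha,\ell)\), where
\(\ell\) runs through the leaves in \emph{decreasing} order, followed by
one more plain row. Let \(m^-\) and \(m^+\) be the first and last rows of
the group; both are plain. Write \(\bar r=m\) for every row \(r\) in the
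group. The new wire \((\alpha,\nu)\) will start in the row
\[
 \mu'(\alpha,\nu)=(\alpha,\nu^*).
\]
Block \(\nu\) is called \emph{active} in the rows \((\alpha,\ell)\) with
\(\nu\leq\ell\leq\nu^*\), and \emph{inactive} in all other rows.

\smallskip\noindent\emph{Step 2: the vector spaces and the maps.}
For each \(\nu\) we place a copy \(H^\nu\) of \(H\) in block \(\nu\) and
prolong its wires to the left. In row \(r\), the space of \(H^\nu\) is
\(H_{n,\bar r}\) in column \((\nu,n)\), it is zero to the right of the
block, and it is
\[
 \operatorname{span}\{e_\alpha:\mu'(\alpha,\nu)\leq r\}
 \subset H_{1,\bar r}
\]
in every column to the left of the block. The horizontal maps are
inclusions up to column \((\nu,1)\), and the old maps \(A\) from there
on. The vertical maps are inclusions within a group of rows, and the old
maps \(B\), or their restrictions, between groups. These maps commute.
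We write \(e_\alpha^\nu\) for the vector \(e_\alpha\) of this copy.

The space of \(H'\) at a grid point is the direct sum of the spaces of
all the copies, with one addition. In row \((\alpha,\ell)\), at each
point of each block \(\nu\leq\ell\), we adjoin a further basis vector
\(c\). We set \(Ac=c\) if the target space contains \(c\), and \(Ac=0\)
otherwise; \(Bc\) is defined in the same way. On the copies we keep the
maps just described, with one change. If block \(\nu\) is active in row
\((\alpha,\ell)\), then on the step into column \((\nu,1)\) in that row
we put
\begin{equation}
 Ae_\alpha^\nu=e_\alpha^\nu+sc.
 \label{eq:coupling}
\end{equation}

To check that \(AB=BA\) on a square of the grid, it suffices to compare
the coefficients of \(c\). We may therefore assume that the final corner
contains \(c\), and so lies in a row \((\alpha,\ell')\). If the initial
corner contains \(c\), then so do the other two, and \(ABc=BAc=c\). The
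only other basis vector which can contribute is \(e_\alpha^\nu\), when
the final column is \((\nu,1)\). If this vector is present at the initial
corner, then the initial row is \((\alpha,\ell)\) with
\(\nu\leq\ell'<\ell\leq\nu^*\). The block is then active in both rows,
and both coefficients equal \(s\).

\smallskip\noindent\emph{Step 3: the inner products.}
In row \(r\), give \(H^\nu\) the weighted structure inherited from \(H\),
with the inner product multiplied by \(\tau^k\). Here \(k\) is the number
of times that block \(\nu\) has changed between inactive and active up to
row \(r\). Since \(k\leq2|\cE|\), this factor lies in \([\gamma,1]\). It
is constant along rows and does not increase with \(r\), so each
\(H^\nu\) is admissible. At points without \(c\), take the orthogonal sum
of the copies. The initial column then has wires \(\cE\times\cT_D\) and
wire weight at least \(\gamma\kappa\).

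Now consider a point in column \((\nu,n)\) and row \((\alpha,\ell)\),
where \(\nu\leq\ell\). Let \(d=d(\nu,\ell)\) be the length of the longest
common prefix of \(\nu\) and \(\ell\), and put
\[
 \omega_d=1-3td\in[1/2,1].
\]
We declare the space at this point to be the orthogonal sum of the copies
and a weighted line \(\CC\tilde c\). If the block is inactive, we take
\[
 \tilde c=c,\qquad \beta(\tilde c)=\eta(\tilde c)=\omega_d.
\]
If it is active, then \(d\) is the length of \(\nu\). Let
\(\lambda\in[1/2,1]\) be the value of \(\beta(e_\alpha^\nu)\) in this
row, and let \(u_n\) be the vector \(A^{n-1}e_\alpha\) of
\(H_{n,\mu(\alpha)}\), regarded as a vector of \(H^\nu\). We take
\begin{equation}
 \begin{gathered}
 \tilde c=c+\theta u_n,\qquad
 \theta=\frac{\omega_{d-1}s}{\lambda+\omega_{d-1}t},\\
 \eta(\tilde c)=\omega_d+\frac{N+1-n}{N}\,t,\qquad
 \beta(\tilde c)=\eta(\tilde c)-\sigma.
 \end{gathered}
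 \label{eq:tilt}
\end{equation}
For given \(\alpha\), \(\nu\), and \(n\), these data are the same in all
active rows. By \eqref{eq:small}, at active points
\begin{equation}
 \beta(\tilde c)\geq\frac14\geq\sigma,\qquad
 \delta(\tilde c)\leq\frac tN.
 \label{eq:line}
\end{equation}

\smallskip\noindent\emph{Step 4: the inequality for \(A\).}
Within a block, \(A\) respects the orthogonal decompositions, because
\(A\tilde c=\tilde c\). The first inequality in \eqref{eq:admissible}
holds on each copy. It holds on \(\CC\tilde c\) trivially in an inactive
block, and by \eqref{eq:tilt} and \eqref{eq:line} in an active one.

Next consider a step which leaves a block \(\nu_-\), or leaves the
initial column. If its starting point contains \(c\), then
\(A\tilde c=Ac\), since \(Au_N=0\), and
\begin{equation}
 \eta(\tilde c)-\delta(\tilde c)\geq\omega_{d(\nu_-,\ell)}.
 \label{eq:exit}
\end{equation}
Unless the step enters an active block, \(A\) again respects the
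decompositions. The required inequality then follows from
\eqref{eq:exit}, because \(d(\nu_-,\ell)\leq d(\nu,\ell)\) whenever
\(\nu_-<\nu\leq\ell\).

Suppose that the step enters an active block \(\nu\), where \(\nu\) has
length \(d\). Then \(d(\nu_-,\ell)\leq d-1\). Write
\(\omega=\omega_{d-1}\) and \(e=e_\alpha^\nu\). The wires are orthogonal
and have \(Z=0\), so only vectors \(v=be+a\tilde c\) need attention; here
\(a=0\) if we start in the initial column. With \(a'=a+sb\), formulas
\eqref{eq:coupling} and \eqref{eq:tilt} give
\[
 Av=(b-\theta a')e+a'\tilde c.
\]
Using \eqref{eq:exit} and completing the square, we obtain
\begin{align*}
 \eta(v)-\delta(v)
 &\geq\lambda|b|^2+\omega|a'-sb|^2\\
 &=(\lambda+\omega t)|b-\theta a'|^2
   +\Bigl(\omega-\frac{\omega^2t}{\lambda+\omega t}\Bigr)|a'|^2\\
 &\geq\lambda|b-\theta a'|^2+(\omega-2t)|a'|^2.
\end{align*}
The last expression is \(\eta(Av)\), since \(\omega-2t=\omega_d+t\).

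\smallskip\noindent\emph{Step 5: the inequality for \(B\).}
In the initial column there is nothing further to prove. In column
\((\nu,n)\), the copies other than \(H^\nu\) split off orthogonally, so
we consider only \(H^\nu\) and \(c\). Take two consecutive rows.

If the block is active in both, then \(B\) is isometric on this part. If
it is inactive in both, then \(B\) respects the decompositions. It is
contractive on \(\CC c\), because \(d(\nu,\ell')\geq d(\nu,\ell)\)
whenever \(\nu\leq\ell'<\ell\).

In the two remaining cases the rows belong to the same group. If
\(\beta_0\) denotes the form \(\beta\) of \(H^\nu\) in the lower row,
then its form in the upper row is \(\tau\beta_0\). In the old array,
\(\beta(u_n)\leq\eta(u_n)\leq\eta(e_\alpha)\leq1\), and so
\(\beta_0(u_n)\leq1\). Also \(\theta^2\leq4t\). The inequality
\(\norm{v+y}^2\leq\norm v^2/\tau+\norm y^2/(1-\tau)\) therefore yields
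\begin{equation}
 \tau\beta_0(v\pm a\theta u_n)\leq\beta_0(v)+\sigma|a|^2
 \label{eq:switch}
\end{equation}
for \(v\) in \(H^\nu\) and \(a\in\CC\).

Suppose that the block becomes active, and let \(d\) be the length of
\(\nu\). In the lower row, either \(c\) is absent, and we take \(a=0\),
or \(\beta(c)\geq\omega_{d-1}\). We have
\(B(v+ac)=(v-a\theta u_n)+a\tilde c\). By \eqref{eq:tilt} and
\eqref{eq:switch},
\[
 \beta\bigl(B(v+ac)\bigr)
 \leq\beta_0(v)+\eta(\tilde c)|a|^2
 \leq\beta_0(v)+\omega_{d-1}|a|^2
 \leq\beta(v+ac).
\]
Suppose instead that the block becomes inactive. The upper row is either
plain or of the form \((\alpha,\ell')\) with \(\ell'<\nu\), so \(c\) is
absent from the target space. Thus \(B(v+a\tilde c)=v+a\theta u_n\), and
\eqref{eq:switch} and \eqref{eq:line} give
\[
 \beta\bigl(B(v+a\tilde c)\bigr)
 \leq\beta_0(v)+\sigma|a|^2\leq\beta(v+a\tilde c).
\]
Hence \(H'\) is admissible.

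\smallskip\noindent\emph{Step 6: inputs and outputs.}
For an input \(x\) at \((n,m)\), let \(x^\nu\) be the same vector of
\(H^\nu\), in column \((\nu,n)\) and row \(m^-\). For an output
\(\varphi\) at \((n,m)\), let \(\varphi^\nu\) be the same functional on
\(H^\nu\), in column \((\nu,n)\) and row \(m^+\), extended by zero on the
other copies. Both rows are plain, so the norm bounds follow from Step~3.
The statement about inputs lying under a wire, and the fact that the
brackets in \eqref{eq:copies} are defined, follow from these positions
and from
\[
 \mu(\alpha)^-\leq\mu'(\alpha,\nu)\leq\mu(\alpha)^+.
\]
The vectors \(c\) span an invariant subspace, and the quotient of \(H'\)
by it is the direct sum of the copies. This gives the values in
\eqref{eq:copies} and proves (i).

Let \(\varphi_{\alpha,\ell}\) be the coefficient of \(c\) in column
\((\ell,N)\) and row \((\alpha,\ell)\). It is also the coefficient of
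\(\tilde c\), so its norm is \(\beta(\tilde c)^{-1/2}\leq2\). If
\(\ell\leq\nu^*\), we can move the source \(x_{(\alpha,\nu)}\) up to row
\((\alpha,\ell)\), and then to the right as far as column \((\ell,N)\).
If \(\ell<\nu\), it stops short of block \(\nu\). Otherwise it acquires
the term \(sc\) from \eqref{eq:coupling} and keeps it. This proves
\eqref{eq:detect}.

If \(x\) lies under \(\alpha\) and \(\ell\geq\nu\), then the bracket in
\eqref{eq:ignore} is defined. The input \(x^\nu\) starts inside block
\(\nu\), so \eqref{eq:coupling} is never applied to it. Hence the bracket
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similarity}]
Let \(\eps=\rho-1\) and \(\gamma=2^{-1/J}\). Start from the array with
one grid point and one wire of weight \(1\), and apply
Theorem~\ref{thm:extension} \(J\) times. This is possible because the
wire weight after \(j\) steps is at least \(\gamma^j\), and
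\(\gamma^J=1/2\). Let \(D_j\) and \(s_j\) be the parameters of step
\(j\), and let \((A,B)\) be the pair given by the final array. These
matrices are nilpotent and commute, \(A\) is a \(\rho\)-contraction, and
\(B\) is a contraction.

The final wires are the tuples \(\alpha=(\nu_1,\dots,\nu_J)\) with
\(\nu_j\in\cT_{D_j}\). For \(1\leq i\leq J\), let \(x_i(\alpha)\) be the
source of the wire \((\nu_1,\dots,\nu_i)\), copied successively into the
blocks \(\nu_{i+1},\dots,\nu_J\). For a leaf \(\ell\) of \(\cT_{D_j}\),
let \(\varphi_j(\alpha,\ell)\) be the output
\(\varphi_{(\nu_1,\dots,\nu_{j-1}),\ell}\) created at step \(j\), copied
into the blocks \(\nu_{j+1},\dots,\nu_J\). Notice that
\(\varphi_j(\alpha,\ell)\) does not depend on \(\nu_j\). The inputs have
norm at most \(1\), and the outputs have norm at most \(2\sqrt2<3\).

Suppose that the closed bidisc is a complete \(K\)-spectral set for
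\((A,B)\), and take the factorisation \eqref{eq:factorisation}. Number
the rows and columns by consecutive integers, and write
\(U^p=U_1^{p_1}U_2^{p_2}\). To an input \(x\in H_p\) associate the vector
\(U^{-p}Lx\). To an output \(\varphi=\ip{\cdot}{y}\), with \(y\in H_q\),
associate the vector \(U^{-q}My\). Their inner product equals
\([x,\varphi]\) whenever this bracket is defined. We obtain vectors
\(\xi_i(\alpha)\) and \(y_j(\alpha,\ell)\) in \(\KK\), of norms at most
\(1\) and \(3K\). By \eqref{eq:copies}--\eqref{eq:ignore},
\begin{equation}
 \ip{\xi_i(\alpha)}{y_j(\alpha,\ell)}=
 \begin{cases}
 s_j,&i\geq j,\quad \nu_j\leq\ell\leq\nu_j^*,\\
 0,&i\geq j,\quad \ell<\nu_j,\\
 0,&i<j,\quad \ell\geq\nu_j.
 \end{cases}
 \label{eq:pattern}
\end{equation}

We next remove the small factors \(s_j\) by averaging. Fix \(j\) and all
coordinates of \(\alpha\) except \(\nu_j\). For a word \(\nu\), possibly
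empty, let \(\bar y_\nu\) be the mean of \(y_j(\alpha,\ell)\) over the
leaves with prefix \(\nu\). If \(\nu\) has length less than \(D_j\) and
\(k\) is a letter, put
\[
 \zeta_{\nu,k}=s_j^{-1}(\bar y_{\nu k}-\bar y_\nu).
\]
Choose \(\nu\) at random, by taking first its length uniformly in
\(\{0,\dots,D_j-1\}\) and then its letters independently and uniformly.
The means along the prefixes of a uniformly chosen leaf form a
martingale, whose increments are orthogonal. Therefore
\begin{equation}
 \EE\,\frac1{3J}\sum_{k=1}^{3J}\norm{\zeta_{\nu,k}}^2
 \leq\frac{9K^2}{D_js_j^2}=54K^2.
 \label{eq:martingale}
\end{equation}

Let \(\Lambda=1+\frac12+\dots+\frac1J\). For \(\nu_j=\nu k\) with
\(J<k\leq2J\), define
\[
 g_j^\pm(\alpha)=\zeta_{\nu,k}
 -\frac1\Lambda\sum_{a=1}^J\frac{\zeta_{\nu,k\pm a}}a.
\]
The terms \(\bar y_\nu\) cancel. Hence \(g_j^-\) involves only leaves
\(\ell\leq\nu_j^*\), and \(g_j^+\) involves only leaves
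\(\ell\geq\nu_j\). From \eqref{eq:pattern} we get
\begin{equation}
 \ip{\xi_i}{g_j^-}=1\quad(i\geq j),\qquad
 \ip{\xi_i}{g_j^+}=0\quad(i<j).
 \label{eq:triangular}
\end{equation}

As functions of \(k\), both \(g_j^-\) and \(g_j^--g_j^+\) are obtained
from the sequence \((\zeta_{\nu,k})_k\), extended by zero, by
convolution. The first convolution has norm at most \(2\) on
square-summable sequences. The second has norm at most \(4/\Lambda\), by
the classical bound \(|\sum_{a=1}^Ja^{-1}\sin(a\vartheta)|\leq2\). Now
choose \(\nu_1,\dots,\nu_J\) independently, each of the form \(\nu k\)
with \(\nu\) as above and \(k\) uniform in \(\{J+1,\dots,2J\}\). Since
\(4\cdot3\cdot54<26^2\), estimate \eqref{eq:martingale} gives
\begin{equation}
 \EE\norm{g_j^-}^2\leq(26K)^2,\qquad
 \EE\norm{g_j^--g_j^+}^2\leq(52K/\Lambda)^2.
 \label{eq:means}
\end{equation}

Hilbert's inequality states that the matrix with entries \(1/(i-j)\) off
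the diagonal, and zeros on it, has norm at most \(\pi\). Thus
\[
 \Biggl|\sum_{i\neq j}\frac{\ip{\xi_i}{g_j^-}}{i-j}\Biggr|
 \leq\pi\sqrt J\,\Biggl(\sum_{j=1}^J\norm{g_j^-}^2\Biggr)^{1/2}.
\]
By \eqref{eq:triangular}, the terms with \(i>j\) add up to
\(J(\Lambda-1)\), while the sum of those with \(i<j\) has modulus at most
\(\Lambda\sum_j\norm{g_j^--g_j^+}\). Taking expectations and using
\eqref{eq:means}, we find that
\[
 \log J-1\leq\Lambda-1\leq(26\pi+52)K.
\]
For given \(K\) this is false when \(J\) is large, which proves the first
assertion.

For the second, take the direct sum of these pairs over all \(J\). It
consists of a \(\rho\)-contraction and a contraction, and there is no
\(K\) for which the closed bidisc is a complete \(K\)-spectral set for
it. By Theorem~\ref{thm:ando}, it is not jointly similar to a pair of
contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
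Let \(\psi_1\) and \(\psi_2\) be conformal maps of \(\DD\) onto the
interiors of \(X\) and \(Y\). They extend to homeomorphisms of the
closures. Let \(r_0\) bound the radii of the discs defining \(X\), and
put
\[
 d_0=\operatorname{dist}(\psi_1(0),\partial X),\qquad
 \eps=\frac{d_0}{2r_0}.
\]
Let \((A_0,B_0)\) be the pair of matrices from
Theorem~\ref{thm:similarity}, for \(\rho=1+\eps\) and the given \(K\).
Set \(A=\psi_1(A_0)\) and \(B=\psi_2(B_0)\).

For \(h\) in the disc algebra, the \(\rho\)-dilation of \(A_0\) gives
\[
 P(h):=h(A_0)+\eps h(0)I=(1+\eps)V^*h(U)V.
\]
So \(P\) preserves positive real parts, and as in \cite{BOV} we test it
on Cayley functions. Let \(\{|z-a|\leq r\}\) be one of the discs defining
\(X\), and put \(f=(\psi_1-a)/r\). Then \(|f|\leq1\) and
\(|f(0)|\leq1-d_0/r_0\). For \(w\in\DD\), the function
\(h=(1+wf)/(1-wf)\) has positive real part, and \(\eps|h(0)|\leq1\).
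Hence
\[
 2\Ree\,(I-wf(A_0))^{-1}=I+\Ree h(A_0)\geq\Ree P(h)\geq0.
\]
It follows that \(\Ree(I-wf(A_0))\geq0\) for all \(w\in\DD\), that is,
\(W(f(A_0))\subset\overline\DD\). Thus \(W(A)\) lies in each of the
discs, and \(W(A)\subset X\). A unitary dilation of \(B_0\) exhibits
\(B\) as a compression of a normal operator with spectrum in \(Y\), so
\(W(B)\subset Y\).

By Mergelyan's theorem, there are polynomials \(p_k\) and \(q_k\)
converging uniformly to \(\psi_1^{-1}\) on \(X\) and to \(\psi_2^{-1}\)
on \(Y\). The spectra of \(A\) and \(B\) lie in the interiors of these
sets, so \(p_k(A)\to A_0\) and \(q_k(B)\to B_0\). If \(X\times Y\) were a
complete \(K\)-spectral set for \((A,B)\), we could apply this property
to \(F(p_k(z_1),q_k(z_2))\) and let \(k\to\infty\). The closed bidisc
would then be a complete \(K\)-spectral set for \((A_0,B_0)\), contrary
to the choice of this pair.
\end{proof}

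\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We split \(F\) into frequency blocks, as Peller \cite{Peller} did for
power bounded operators. The hypothesis on \(W(A)\) allows blocks much
longer than dyadic ones. Below, \(C\) denotes absolute constants.

Since \(A\) is a \(2\)-contraction, \(\norm{A^k}\leq2\) for all \(k\).
Fix an integer \(n\geq1\) and put \(\vartheta=n^{-3/2}\). Let
\(\chi_k=\vartheta\min(k,n,3n-k)\) for \(0\leq k\leq3n\), and
\(\chi_k=0\) otherwise. For \(x\in\HH\) write \(b_k=\norm{A^kx}^2\).
Apply the inequality \(\Ree\ip{\zeta Av}{v}\leq\norm v^2\) to
\(v=\sum_k\chi_k\zeta^kA^kx\), and average over \(\zeta\in\TT\). This
gives \(\sum\chi_{k-1}\chi_kb_k\leq\sum\chi_k^2b_k\), or equivalently
\[
 \sum_k\chi_{k-1}^2b_k
 \leq\sum_k\chi_k^2b_k+\sum_k(\chi_k-\chi_{k-1})^2b_k.
\]
The last sum is at most \(e^3\vartheta^2\sum_ke^{-\vartheta k}b_k\).
Consequently the form
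\[
 Q(x)=\sum_{k\geq0}\bigl(\chi_k^2+\vartheta e^{-\vartheta k}\bigr)
 \norm{A^kx}^2,
\]
which is the square of an equivalent Hilbert norm, satisfies
\[
 Q(Ax)\leq e^{C\vartheta}Q(x),\qquad Q(Bx)\leq Q(x),\qquad
 \tfrac14\norm{A^{2n}x}^2\leq Q(x)\leq20\norm x^2.
\]
Apply And\^o's theorem in this norm to \(e^{-C\vartheta}A\) and \(B\). If
a matrix polynomial \(G\) has degree at most \(12n^{3/2}\) in \(z_1\),
then by the maximum principle its supremum on
\(e^{C\vartheta}\DD\times\DD\) is at most \(e^{12C}\) times its supremum
on \(\DD\times\DD\). Hence
\begin{equation}
 \norm{(z_1^{2n}G)(A,B)}\leq C\sup_{\DD\times\DD}\norm G.
 \label{eq:block}
\end{equation}

Put \(N_j=2^{k_j}\), where \(k_1=1\) and
\(k_{j+1}=\lceil3k_j/2\rceil\). Let \(F_j\) be the de la Vall\'ee Poussin
mean of \(F\) in \(z_1\) which preserves the degrees up to \(N_j\) and
removes those from \(2N_j\) on. Its supremum is at most three times that
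of \(F\). The degrees in \(F_{j+1}-F_j\) lie between \(N_j\) and
\(2N_{j+1}\leq4N_j^{3/2}\), so \eqref{eq:block} applies with
\(n=N_j/2\). The polynomial \(F_1\) has degree at most three in \(z_1\),
and it is estimated by applying von Neumann's inequality to each of its
coefficients. Since \(F_j=F\) for some \(j\leq C\log\log N\), summation
completes the proof.
\end{proof}

\begin{remark}
The assumption \(\rho>1\) is used in the construction only through
\eqref{eq:small}. When a block becomes active, the weight of \(\tilde c\)
must drop by \(\sigma\), which is much larger than \(t\).
Lemma~\ref{lem:quadratic} allows this drop to be undone at the end of the
block, at a cost of order \(N\sigma^2/\eps\), and that cost is below
\(t\) when \(t\) is small. This is why \(Ds^2\) stays bounded below in
\eqref{eq:martingale}. The lower bound for \(K\) uses only
\eqref{eq:factorisation}. The pair of operators in
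Theorem~\ref{thm:similarity} therefore admits no such factorisation
through commuting unitaries, for any bounded \(L\) and \(M\).
\end{remark}

\begin{thebibliography}{99}
\small
\raggedright
\setlength{\itemsep}{2pt}

\bibitem{ACV}
P.~\AA hag, R.~Czy\.z, and J.~Virtanen,
The complete Crouzeix conjecture in dimension three and the
Clou\^atre--Ostermann--Ransford conjecture,
arXiv:2608.27346, 2026.

\bibitem{Ando}
T.~And\^o,
On a pair of commutative contractions,
\emph{Acta Sci. Math. (Szeged)} \textbf{24} (1963), 88--90.

\bibitem{BOV}
C.~Badea, R.~O'Loughlin, and J.~Virtanen,
On the abstract approach to spectral constants: a proof of the
Clou\^atre--Ostermann--Ransford conjecture,
arXiv:2609.03637, 2026.

\bibitem{CM}
R.~Clou\^atre and D.~Mbacke,
Joint similarity for commuting families of power bounded matrices,
arXiv:1806.09027, 2018.

\bibitem{COR}
R.~Clou\^atre, M.~Ostermann, and T.~Ransford,
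An abstract approach to the Crouzeix conjecture,
\emph{J. Operator Theory} \textbf{90} (2023), 209--221.

\bibitem{Crouzeix04}
M.~Crouzeix,
Bounds for analytical functions of matrices,
\emph{Integral Equations Operator Theory} \textbf{48} (2004), 461--477.

\bibitem{Crouzeix07}
M.~Crouzeix,
Numerical range and functional calculus in Hilbert space,
\emph{J. Funct. Anal.} \textbf{244} (2007), 668--690.

\bibitem{CK}
M.~Crouzeix and D.~Kressner,
A bivariate extension of the Crouzeix--Palencia result with an
application to Fr\'echet derivatives of matrix functions,
arXiv:2007.09784, 2020.

\bibitem{CP}
M.~Crouzeix and C.~Palencia,
The numerical range is a \((1+\sqrt2)\)-spectral set,
\emph{SIAM J. Matrix Anal. Appl.} \textbf{38} (2017), 649--655.

\bibitem{Jin}
S.~Jin,
The numerical range is a \(2\)-spectral set,
\emph{Preprints} 2026, 202607.1919, version~4.

\bibitem{KV}
D.~S.~Kalyuzhny\u{\i}-Verbovetzki\u{\i},
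Multivariable \(\rho\)-contractions,
arXiv:math/0412163, 2004.

\bibitem{KP}
S.~Kwapie\'n and A.~Pe\l czy\'nski,
The main triangle projection in matrix spaces and its applications,
\emph{Studia Math.} \textbf{34} (1970), 43--68.

\bibitem{LS}
E.~Lorist and F.~L.~Schwenninger,
A solution to Crouzeix's conjecture,
arXiv:2608.03841, 2026.

\bibitem{Muller}
V.~M\"uller,
The numerical radius of a commuting product,
\emph{Michigan Math. J.} \textbf{35} (1988), 255--260.

\bibitem{OA}
K.~Okubo and T.~Ando,
Constants related to operators of class \(C_\rho\),
\emph{Manuscripta Math.} \textbf{16} (1975), 385--394.

\bibitem{OAI1}
OpenAI,
The complete Crouzeix theorem: optimal similarity and a common positive
boundary representation,
preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2}
OpenAI,
A direct proof of the complete Crouzeix inequality,
preprint, 26 September 2026, \texttt{github.com/openai/math}.

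\bibitem{Paulsen}
V.~Paulsen,
\emph{Completely Bounded Maps and Operator Algebras},
Cambridge University Press, Cambridge, 2002.

\bibitem{Peller}
V.~V.~Peller,
Estimates of functions of power bounded operators on Hilbert spaces,
\emph{J. Operator Theory} \textbf{7} (1982), 341--372.

\bibitem{Petrovic}
S.~Petrovi\'c,
Polynomially unbounded product of two polynomially bounded operators,
\emph{Integral Equations Operator Theory} \textbf{27} (1997), 473--477.

\bibitem{Pisier}
G.~Pisier,
Joint similarity problems and the generation of operator algebras with
bounded length,
\emph{Integral Equations Operator Theory} \textbf{31} (1998), 353--370.

\bibitem{PT}
M.~Putinar and G.~Tsikalas,
A general framework for universal bounds on the analytic functional
calculus,
arXiv:2611.01503, 2026.

\bibitem{SNF}
B.~Sz.-Nagy, C.~Foia\c s, H.~Bercovici, and L.~K\'erchy,
\emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed.,
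Springer, New York, 2010.

\end{thebibliography}
\end{document}
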